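# Property (T) above density 1/4 by averaging half-relators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Oppenheim's theorem that random groups at every density $d>1/4$ have Kazhdan's property (T). The only external result used is Hoeffding's inequality. The same argument gives fixed points on $L^p$ for $p$ up to a constant times the relator length, and on every uniformly curved Banach space.

## 1. Introduction

Fix $n\ge2$ and $0<d<1$, and put $q=2n-1$. Let $\Omega$ be the set of cyclically reduced words of length $\ell$ in the $2n$ letters $s_1^{\pm1},\dots,s_n^{\pm1}$. A random group at density $d$ is
$$\Gamma=\langle s_1,\dots,s_n\mid R\rangle,$$
where $R$ is a uniformly random subset of $\Omega$ of size $\lfloor q^{d\ell}\rfloor$. An event holds *a.a.s.* if its probability tends to $1$ as $\ell\to\infty$ through all integers.

**Theorem 1** (Oppenheim [O1, Theorem 1.1]). *For every $n\ge2$ and $d\in(\frac14,1)$, the group $\Gamma$ a.a.s. has property (T).*

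**Previous work.** Property (T) for $d>1/3$ is due to Żuk [Z] and Kotowski–Kotowski [KK] when $3\mid\ell$, and to Ashcroft [A1] for all lengths. Ashcroft [A2] showed that it fails a.a.s. for $d<1/4$, so Theorem 1 is sharp.

To our knowledge, [O1] contains the only previous proof of Theorem 1. If (T) fails, an ultralimit argument gives a nonzero harmonic cocycle. A quadratic form built from four link multigraphs is then shown to be both nonnegative and negative on that cocycle. This requires degree and edge-multiplicity estimates, an eigenvalue theorem for random bipartite graphs, perturbation bounds for almost biregular graphs, and a transfer from the binomial model.

**What is new.** Section 2 is a complete proof of Theorem 1 that needs none of these ingredients. It works directly in the density model and finds an invariant vector by iterating an explicit average.

The idea is to read a relator $uv^{-1}$ as an equation $u=v$ between two words of length about $\ell/2$. In an isometric action on a Hilbert space, the points $ux$ and $vx$ then have the same average over any set of relators. Such an average is controlled by bilinear tests in the two halves of $u$, or of $v$. There are only about $\exp(q^{\ell/4})$ tests, so for $d>1/4$ the relators behave like uniformly random words in all of them. This remains true if we prescribe a short prefix $g$ of $u$. The average of $ux$ is then close to a translate $gy$ of one point $y$, while the average of $vx$ hardly depends on the letters of $g$. So $y$ is almost fixed, up to a parity issue that a midpoint resolves.

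The argument also strengthens the other results of [O1]. Say that $\Gamma$ has property $(F_X)$ if every affine isometric action of $\Gamma$ on the real Banach space $X$ has a fixed point. Let $\Delta_X$ be Pisier's curvature modulus [P1], recalled in Section 3. The space $X$ is *uniformly curved* if $\Delta_X(\tau)\to0$ as $\tau\to0$.

**Theorem 2.** *Let $n\ge2$ and $d\in(\frac14,1)$.*

*(a) There is $\gamma=\gamma(n,d)>0$ such that a.a.s. $\Gamma$ has $(F_X)$ for all real $L^p$-spaces $X$ with $1\le p\le\gamma\ell$.*

*(b) Let $f$ be any function with $f(\tau)\to0$ as $\tau\to0$. A.a.s. $\Gamma$ has $(F_X)$ for all $X$ with $\Delta_X\le f$.*

Part (a) improves the range $p\le C\sqrt{\ell/\log\ell}$ of [O1, Theorem 1.2]. Part (b) contains [O1, Theorems 1.4 and 1.5], since an isomorphism changes $\Delta_X$ by at most a constant factor. It removes their convexity, smoothness and decay-rate hypotheses. The linear range, and $(F_X)$ for each uniformly curved $X$, were known for $d>1/3$ and $3\mid\ell$ [O2].

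**Borrowed ideas.** Cutting relators into quarters and tracking first letters also occur in [O1]. Replacing a spectral estimate by a union bound over signs and Grothendieck's inequality follows Guédon–Vershynin [GV]. Lemma 3 is a weak form of that inequality, proved by the standard truncation argument (see [V, §3.5]). Iterated averaging is a standard way to find fixed points, used for random groups in [S] and [LS], among others.

## 2. Proof of Theorem 1

A *word* is a reduced word, that is, an element of the free group on $s_1,\dots,s_n$. Its length is $|w|$. We write $w=w'w''$ for its splitting into halves, with $|w'|=\lfloor |w|/2\rfloor$. The average over a finite set $Y$ is denoted $\mathbb E_Y$.

When $\Gamma$ acts by affine isometries on a real Banach space, words act through $\Gamma$, and we set
$$D(x)=\max_{|w|\le\ell}\|wx-x\|.$$
For a finitely supported probability measure $\mu$ on words, put $\mu x=\sum_w\mu(w)\,wx$. For a finite set $A$ of words, put $Ax=\mathbb E_{w\in A}\,wx$.

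### 2.1. Sign tests control averages

Call a finite real matrix $(c_{ik})$ *$\varepsilon$-small* if
$$\sum_{i,k}|c_{ik}|\le2\qquad\text{and}\qquad\Big|\sum_{i,k}c_{ik}\varphi_i\psi_k\Big|\le\varepsilon\quad\text{for all }\varphi_i,\psi_k\in\{\pm1\}.$$
By convexity, the second bound then holds for all $\varphi_i,\psi_k\in[-1,1]$.

**Lemma 3.** *If $(c_{ik})$ is $\varepsilon$-small and $\xi_i,x_k$ lie in the unit ball of a real Hilbert space, then $|\sum c_{ik}\langle\xi_i,x_k\rangle|\le9\varepsilon^{1/3}$.*

*Proof.* Let $G$ be a standard Gaussian vector in the span of the given vectors. Put $P_i=\langle\xi_i,G\rangle$ and $Q_k=\langle x_k,G\rangle$, so that $\mathbb E P_iQ_k=\langle\xi_i,x_k\rangle$. Each of these variables $Z$ has $\mathbb EZ^2\le1$ and $\mathbb EZ^4\le3$. Its truncation $\bar Z=Z\mathbf 1_{|Z|\le L}$ therefore satisfies $\mathbb E(Z-\bar Z)^2\le3/L^2$. By Cauchy–Schwarz,
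$$|\mathbb EP_iQ_k-\mathbb E\bar P_i\bar Q_k|\le4/L.$$
Also $|\sum c_{ik}\bar P_i\bar Q_k|\le L^2\varepsilon$ pointwise. Hence $|\sum c_{ik}\langle\xi_i,x_k\rangle|\le L^2\varepsilon+8/L$. Take $L=\varepsilon^{-1/3}$. ∎

Let $\mu,\nu$ be probability measures on the words of one fixed length $m\le\ell$. Call them *$\varepsilon$-close* if
$$\Big|\sum_w(\mu(w)-\nu(w))\,\varphi(w')\psi(w'')\Big|\le\varepsilon$$
for all $\{\pm1\}$-valued functions $\varphi,\psi$ on words. Equivalently, the matrix $c_{w',w''}=\mu(w)-\nu(w)$ is $\varepsilon$-small. Here the entry is $0$ for a pair whose concatenation is not reduced.

**Lemma 4.** *If $\mu,\nu$ are $\varepsilon$-close, then for every affine isometric action on a real Hilbert space and every point $x$,*
$$\|\mu x-\nu x\|\le(\varepsilon+9\varepsilon^{1/3})D(x).$$

*Proof.* Let $\pi$ be the linear part of the action. Then $wx-x=(w'x-x)+\pi(w')(w''x-x)$. So for every unit vector $\xi$,
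$$\langle\xi,\mu x-\nu x\rangle=\sum c_{w',w''}\langle\xi,w'x-x\rangle+\sum c_{w',w''}\langle\pi(w')^*\xi,\;w''x-x\rangle.$$
The first sum is at most $\varepsilon D(x)$ by smallness, with $\psi=1$. The second is at most $9\varepsilon^{1/3}D(x)$ by Lemma 3. ∎

### 2.2. Half-relators pass the sign tests

From now on $\ell$ is large, and
$$\delta=\tfrac16\big(d-\tfrac14\big)<\tfrac18,\qquad j=\lceil\delta\ell\rceil,\qquad h=\lfloor\ell/2\rfloor,\qquad\varepsilon=q^{-\delta\ell}.$$

Let $W_m(s,t)$ be the set of words of length $m$ with first letter $s$ and last letter $t$. For $m\ge3$ it has at least $q^{m-3}$ elements: choose letters $2,\dots,m-2$ in turn, and note that letter $m-1$ has at most two forbidden values.

Fix two distinct letters $a,b$. A *rectangle* is a pair of sets
$$A=g\,W_h(s,a),\qquad B=W_{\ell-h-|g|}(t,b),$$
where $g$ is a possibly empty word with $|g|\le j$, the concatenation $gs$ is reduced, and the letter $t$ is not the first letter of $gs$.

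Any $u\in A$ and $v\in B$ have different first letters and different last letters. Thus $(u,v)\mapsto uv^{-1}$ identifies $A\times B$ with a subset $C\subseteq\Omega$. Its density satisfies
$$\rho:=\frac{|C|}{|\Omega|}\ge\frac{q^{\ell-j-6}}{q^{\ell+1}}\ge q^{-8}\varepsilon.$$

**Lemma 5.** *A.a.s. the following holds for every rectangle. The set $R\cap C$ is nonempty, and if $uv^{-1}$ is uniform in $R\cap C$, then the laws of $u$ and $v$ are $\varepsilon$-close to the uniform measures on $A$ and $B$, respectively.*

*Proof.* Hoeffding's inequality for sampling without replacement [H, Theorems 2 and 4] says that for each $\Phi:\Omega\to[-1,1]$,
$$\mathbb P\big(|\mathbb E_R\Phi-\mathbb E_\Omega\Phi|>\tau\big)\le2\exp(-|R|\tau^2/2).$$
For each rectangle, apply this with $\tau=\varepsilon\rho/2$ to all functions $\Phi$ that vanish off $C$ and have one of the forms
$$\Phi(uv^{-1})=\varphi(u')\psi(u'')\qquad\text{or}\qquad\Phi(uv^{-1})=\varphi(v')\psi(v'')$$
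on $C$, where $\varphi,\psi$ take values in $\{\pm1\}$.

The words $g,u',u'',v',v''$ have length at most $\ell/4+j$. The number of words of at most this length is $N=O(q^{(1/4+\delta)\ell})$. So there are at most $4n^2N$ rectangles, each with at most $2\cdot4^N$ functions $\Phi$. On the other hand, $|R|\tau^2$ is at least a positive constant times
$$q^{(d-4\delta)\ell}=q^{(1/4+2\delta)\ell}.$$
By the union bound, a.a.s. $|\mathbb E_R\Phi-\mathbb E_\Omega\Phi|\le\varepsilon\rho/2$ in all cases.

Put $\kappa=|R\cap C|/(\rho|R|)$. The case $\varphi=\psi=1$ gives $|\kappa-1|\le\varepsilon/2$, so $R\cap C\neq\varnothing$. The general case, divided by $\rho$, reads $|\kappa\,\mathbb E_{R\cap C}\Phi-\mathbb E_C\Phi|\le\varepsilon/2$. Hence $|\mathbb E_{R\cap C}\Phi-\mathbb E_C\Phi|\le\varepsilon$. This is the claim, because $u$ and $v$ are uniform on $A$ and $B$ when $uv^{-1}$ is uniform on $C$. ∎

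Fix $R$ satisfying the conclusion of Lemma 5. The rest of the proof is deterministic.

Given a rectangle, let $\mu$ and $\nu$ be the laws of $u$ and $v$ in Lemma 5. Since $u=v$ in $\Gamma$ whenever $uv^{-1}\in R$, we have $\mu x=\nu x$ in every affine action of $\Gamma$. Applying Lemma 4 twice gives
$$\|Ax-Bx\|\le2(\varepsilon+9\varepsilon^{1/3})D(x)\tag{1}$$
for every affine isometric action of $\Gamma$ on a Hilbert space, every point $x$ and every rectangle.

### 2.3. Averaging halves the displacement

**Lemma 6.** *Let $\Gamma$ act by affine isometries on a Banach space, and put $\eta=\delta/12$. Suppose that $\|Ax-Bx\|\le\eta D(x)$ for all points $x$ and all rectangles. Then every $x$ lies within $2D(x)$ of a fixed point.*

*Proof.* Fix $x$ and write $D=D(x)$. For each letter $s$, put $y_s=W_h(s,a)x$.

Suppose that $|g_1|=|g_2|\le j$, and that $r,s$ are letters with $g_1r$ and $g_2s$ reduced. Choose a letter $t$ different from the first letters of both. Then $g_1W_h(r,a)$ and $g_2W_h(s,a)$ form rectangles with the *same* set $B$. Affine maps commute with averages, so
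$$\|g_1y_r-g_2y_s\|\le2\eta D.\tag{2}$$

Taking $g_1=g_2=1$ shows that every $y_s$ is within $2\eta D$ of $y:=y_a$. Then (2) gives
$$\|g_1y-g_2y\|\le6\eta D\qquad\text{whenever }|g_1|=|g_2|\le j.$$
Every word of even length at most $2j$ has the form $g_1^{-1}g_2$, so it moves $y$ by at most $6\eta D$. Every word $w$ of even length at most $\ell+2$ is a product of at most $\lceil(\ell+2)/(2j)\rceil\le1/\delta$ such words. Therefore
$$\|wy-y\|\le D/2\qquad\text{if }|w|\le\ell+2\text{ is even}.\tag{3}$$

Let $z=\frac12(y+ay)$, and let $|w|\le\ell$.

- If $|w|$ is even, apply (3) to $w$ and $a^{-1}wa$. The points $wy$ and $way$ are within $D/2$ of $y$ and $ay$, respectively.
- If $|w|$ is odd, apply (3) to $a^{-1}w$ and $wa$. The points $wy$ and $way$ are within $D/2$ of $ay$ and $y$, respectively.

In both cases $\|wz-z\|\le D/2$. Also, $z$ is an average of points $wx$ with $|w|\le h+1\le\ell$. Thus
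$$D(z)\le\tfrac12D(x),\qquad\|z-x\|\le D(x).$$
Iterating $x\mapsto z$ gives a Cauchy sequence whose limit is within $2D(x)$ of $x$. The continuous function $D$ vanishes at the limit, which is therefore fixed. ∎

**Proof of Theorem 1.** Since $\varepsilon\to0$, inequality (1) gives the hypothesis of Lemma 6 for large $\ell$. Consider a unitary representation of $\Gamma$, viewed as an action on a real Hilbert space. Suppose that a unit vector $x$ satisfies $\|sx-x\|<1/(2\ell)$ for all letters $s$. Then $D(x)<1/2$, so there is an invariant vector at distance less than $1$ from $x$. That vector is nonzero. Hence $\Gamma$ has property (T), with Kazhdan constant at least $1/(2\ell)$. ∎

## 3. Proof of Theorem 2

This section is not needed for Theorem 1. Hilbert space geometry entered Section 2 only through Lemma 3. For a real Banach space $X$, define
$$\omega_X(\varepsilon)=\sup\Big|\sum c_{ik}\langle\xi_i,x_k\rangle\Big|,$$
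where the supremum is over $\varepsilon$-small matrices and over $\xi_i\in X^*$, $x_k\in X$ of norm at most $1$. Taking $\xi\in X^*$ in the proof of Lemma 4 gives (1) for actions on $X$, with $\omega_X(\varepsilon)$ in place of $9\varepsilon^{1/3}$. For large $\ell$ we have $\varepsilon\le\delta/48$. So Lemma 6 shows that a.a.s.
$$\Gamma\text{ has }(F_X)\text{ for every }X\text{ with }\omega_X(q^{-\delta\ell})\le\delta/48.\tag{4}$$
It remains to bound $\omega_X$.

**Part (a).** Let $X=L^p$ with $2\le p<\infty$, and let $p'$ be the conjugate exponent. By density, we may take $\xi_i\in L^{p'}$ and $x_k\in L^p$ to be simple functions. Set
$$F(\zeta)=\sum_{i,k}c_{ik}\int\operatorname{sgn}(\xi_i)|\xi_i|^{p'(1-\zeta/2)}\cdot\operatorname{sgn}(x_k)|x_k|^{p\zeta/2},$$
where each factor is $0$ wherever the corresponding function vanishes. The function $F$ is entire and is bounded on $0\le\operatorname{Re}\zeta\le1$. Moreover, $F(2/p)=\sum c_{ik}\langle\xi_i,x_k\rangle$.

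On $\operatorname{Re}\zeta=0$, the two factors lie in the unit balls of $L^1$ and $L^\infty$, so $|F|\le2$. On $\operatorname{Re}\zeta=1$, both lie in the unit ball of complex $L^2$. Multiply the first factors by a common phase to make the sum real, and regard complex $L^2$ as a real Hilbert space. Lemma 3, applied to the first factors and the conjugates of the second, gives $|F|\le9\varepsilon^{1/3}$. By Hadamard's three-lines theorem,
$$\omega_{L^p}(\varepsilon)\le2^{1-2/p}(9\varepsilon^{1/3})^{2/p}\le9\varepsilon^{2/(3p)}.$$
So (4) applies whenever $2\le p\le\gamma\ell$, where
$$\gamma=\frac{2\delta\log q}{3\log(432/\delta)}.$$
For $1\le p<2$ we use, as [O1] does, that property (T) implies $(F_{L^p})$. See [BFGM, Theorem 1.3] for $1<p\le2$ and [BGM, Corollary D] for $p=1$. ∎

**Part (b).** We recall the definition of $\Delta_X$ in the form used in [O1]. Let $V$ be a finite set with positive weights $\sigma$. An operator $T$ on $L^2(V,\sigma)$ is *fully contractive* if $T\otimes\mathrm{id}_Y$ is a contraction of $L^2(V,\sigma;Y)$ for every Banach space $Y$. Then $\Delta_X(\tau)$ is the supremum of $\|T\otimes\mathrm{id}_X\|$ over all $(V,\sigma)$ and all fully contractive $T$ with $\|T\|\le\tau$. By (4), it suffices to prove
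$$\omega_X(\varepsilon)\le6\,\Delta_X(2\varepsilon).$$

Let $(c_{ik})$ be $\varepsilon$-small. Padding with zeros, assume that its rows and columns have the same index set $V$. Grothendieck's theorem in factorization form [P2, Theorem 2.1], whose real constant is less than $2$, gives probability vectors $\alpha,\beta$ on $V$ such that
$$\Big|\sum c_{ik}\varphi_i\psi_k\Big|\le2\varepsilon\Big(\sum\alpha_i\varphi_i^2\Big)^{1/2}\Big(\sum\beta_k\psi_k^2\Big)^{1/2}\qquad(\varphi,\psi\in\mathbb R^V).$$
Put $\sigma_i=\alpha_i+\beta_i+\sum_k(|c_{ik}|+|c_{ki}|)$, so that $\sum\sigma_i\le6$. Discard the indices with $\sigma_i=0$, whose rows and columns vanish. Define $(T\psi)_i=\sigma_i^{-1}\sum_kc_{ik}\psi_k$. The preceding inequality gives $\|T\|\le2\varepsilon$ on $L^2(V,\sigma)$.

For $\psi$ with values in any Banach space, Cauchy–Schwarz gives
$$\sum_i\sigma_i\|(T\psi)_i\|^2\le\sum_{i,k}|c_{ik}|\,\|\psi_k\|^2\le\sum_k\sigma_k\|\psi_k\|^2,$$
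so $T$ is fully contractive. Finally, families $(\xi_i)$ and $(x_k)$ in the unit balls have $L^2(\sigma)$-norm at most $\sqrt6$. Hence
$$\Big|\sum c_{ik}\langle\xi_i,x_k\rangle\Big|=\Big|\sum_i\sigma_i\big\langle\xi_i,((T\otimes\mathrm{id}_X)x)_i\big\rangle\Big|\le6\,\Delta_X(2\varepsilon).\qquad∎$$

## References

[A1] C. J. Ashcroft, *Property (T) in density-type models of random groups*, Groups Geom. Dyn. 17 (2023), 1325–1356.

[A2] C. J. Ashcroft, *Random groups do not have Property (T) at densities below 1/4*, arXiv:2206.14616.

[BFGM] U. Bader, A. Furman, T. Gelander, N. Monod, *Property (T) and rigidity for actions on Banach spaces*, Acta Math. 198 (2007), 57–105.

[BGM] U. Bader, T. Gelander, N. Monod, *A fixed point theorem for $L^1$ spaces*, Invent. Math. 189 (2012), 143–148.

[GV] O. Guédon, R. Vershynin, *Community detection in sparse networks via Grothendieck's inequality*, Probab. Theory Related Fields 165 (2016), 1025–1049.

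[H] W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc. 58 (1963), 13–30.

[KK] M. Kotowski, M. Kotowski, *Random groups and property (T): Żuk's theorem revisited*, J. London Math. Soc. 88 (2013), 396–416.

[LS] T. de Laat, M. de la Salle, *Banach space actions and $L^2$-spectral gap*, Anal. PDE 14 (2021), 45–76.

[O1] I. Oppenheim, *The property (T) threshold for random groups and Banach fixed point properties*, arXiv:2609.21255.

[O2] I. Oppenheim, *Banach Żuk's criterion for partite complexes with application to random hyperbolic groups*; results as quoted in [O1, §§1.3–1.4].

[P1] G. Pisier, *Complex interpolation between Hilbert, Banach and operator spaces*, Mem. Amer. Math. Soc. 208 (2010), no. 978.

[P2] G. Pisier, *Grothendieck's theorem, past and present*, Bull. Amer. Math. Soc. 49 (2012), 237–323.

[S] L. Silberman, *Addendum to "Random walk in random groups" by M. Gromov*, Geom. Funct. Anal. 13 (2003), 147–177.

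[V] R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.

[Z] A. Żuk, *Property (T) and Kazhdan constants for discrete groups*, Geom. Funct. Anal. 13 (2003), 643–670.
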